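# Stability and ringdown of dark compact objects in the membrane paradigm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ringdown tests of black-hole horizons often model the merger remnant as a viscous membrane with radius $r_0$, shear viscosity $\eta$ and bulk viscosity $\zeta$. We reduce the polar boundary condition of this model to a single oscillator on the surface and use it to determine the stability region analytically. For constant viscosities and $r_0\neq3M$, no radiative multipole has a growing mode if and only if $r_0<3M$, $\eta\ge0$ and $\zeta\ge0$. The benchmark with black-hole viscosities lies outside this region. Inside the light ring it has exactly two growing polar modes in every multipole, and we bound their growth rate from below. We also prove that the axial and polar spectra share at most three frequencies per multipole, and that only modes with damping rate below the surface gravity survive the black-hole limit.

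## 1 Ringdown tests of horizons

The gravitational waves (GWs) emitted after a merger carry the quasi-normal modes (QNMs) of the remnant. These are solutions proportional to $e^{-i\omega t}$, with $\omega=\omega_R+i\omega_I$, that are outgoing at infinity. For a black hole (BH) they depend only on the mass and the spin. A surface in place of the horizon shifts the frequencies and can produce echoes [1–3]. Comparing these predictions with data presupposes that no mode has $\omega_I>0$.

A general description of such a surface was obtained in Ref. [5] by extending the BH membrane paradigm [4]. As reviewed in Ref. [1], its numerical spectrum displays axial–polar doublets. For BH viscosities the fundamental mode agrees with GW150914 when $r_0\lesssim2.2M$. The framework has since been extended to slow rotation [6] and to tidal deformations [7].

Knowledge of its stability is partial and numerical. Growing modes were found for $\eta<0$ [5], and some modes of reflecting objects tend towards instability with spin [6]. Ref. [8] bounds QNMs and Love numbers through the surface impedance, but takes stability as an assumption. Instabilities are known for Dirichlet walls [9], fluid shells [10] and gravastars [11], which obey different boundary conditions. For symmetric thin-shell wormholes, the radial stability criterion changes form at $r_0=3M$ [12].

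Here we solve the mode-stability problem of the nonrotating membrane for both parities and all $\ell\ge2$ (Theorems 1 and 2). We then obtain exact statements on the doublets and on the BH limit (Theorems 3 and 4).

## 2 Horizonless objects as viscous membranes

The exterior is Schwarzschild, with $f(r)=1-2M/r$ and $G=c=1$. The surface lies at $r_0=2M(1+\epsilon)$. Its induced metric $h_{ab}$ and extrinsic curvature $\mathcal K_{ab}$ obey [1, 5]

$$\mathcal K_{ab}-\mathcal K h_{ab}=-8\pi T_{ab},\qquad T_{ab}=\rho u_au_b+(p-\zeta\Theta)\gamma_{ab}-2\eta\sigma_{ab}.\tag{1}$$

Here $\gamma_{ab}=h_{ab}+u_au_b$, and $\Theta$ and $\sigma_{ab}$ are the expansion and shear of $u^a$. In equilibrium,

$$\rho=-\frac{\sqrt{f(r_0)}}{4\pi r_0},\qquad p=\frac{1+f(r_0)}{16\pi r_0\sqrt{f(r_0)}}.$$

As in Ref. [5], varying $r_0$ at fixed $M$ defines the equation of state $p(\rho)$ and the sound speed $c_s^2=dp/d\rho$. We exclude $r_0=3M$, where $\rho+p$ vanishes and $c_s$ diverges. The viscosities are real constants unless stated otherwise. Their BH values are $\eta_{\rm BH}=-\zeta_{\rm BH}=1/(16\pi)$.

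The axial function $\psi$ and the polar function $Z$ both satisfy [13]

$$\varphi''=(s^2+V)\varphi,\qquad s=-i\omega,\tag{2}$$

where a prime is a derivative with respect to the tortoise coordinate $x$. With $q=(\ell-1)(\ell+2)/2\ge2$,

$$V_{\rm ax}=\frac{f(r)}{r^2}\Big(2q+2-\frac{6M}{r}\Big),\qquad V_{\rm pol}=2f(r)\,\frac{q^2(q+1)r^3+3q^2Mr^2+9M^2(qr+M)}{r^3(qr+3M)^2}.$$

A QNM behaves as $e^{-sx}$ at infinity and is *unstable* if $\operatorname{Re}s=\omega_I>0$. Unstable modes decay exponentially in $x$, so they are admissible initial data. We count modes at fixed $(\ell,m)$.

Let us set $r_0=1$, write $f$ for $f(r_0)$, and use the subscript $0$ for surface values. With $C=M/r_0$, we define

$$\nu=16\pi\eta,\qquad b=16\pi\zeta,\qquad w=3C-1,\qquad \lambda=q+3C,$$

$$\alpha=\frac{3Cf}{\lambda},\qquad c=w+\alpha,\qquad g=\frac{fq(q+1)}{\lambda},\qquad E=(q+1)C(2-3C).$$

The constants $\alpha$, $g$ and $E$ are positive, and $w>0$ exactly when $r_0<3M$. The background fluid has

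$$8\pi\sqrt f\,(\rho+p)=w,\qquad 16\pi\sqrt f\,(\rho+p)c_s^2=\beta\equiv\frac{1-3C+3C^2}{f}.\tag{3}$$

## 3 Phenomenology

### 3.1 Boundary conditions

In this notation the axial condition of Refs. [1, 5] is

$$\psi_0'=\Big[\frac s\nu+\frac{f(q-w)}{w}\Big]\psi_0,\tag{4}$$

which becomes $\psi_0=0$ when $\nu=0$. The polar condition is given there through a lengthy function $G(r_0,\omega,\eta,\zeta)$. Let us derive it in a form that exposes its structure.

In Regge–Wheeler gauge the polar metric perturbation is

$$\big[f(r)H\,dt^2+2H_1\,dt\,dr+H\,dr^2/f(r)+r^2K\,d\Omega^2\big]Y,$$

where $Y$ is a spherical harmonic times $e^{st}$. At $r=1$, Zerilli's reconstruction formulas [13] can be written as

$$K=Z_0'+(\lambda-c)Z_0,\qquad fH_1=s(K-\lambda Z_0),\qquad fH=[s^2+(q+1)C]Z_0-cK.\tag{5}$$

Let $D_A$ be the derivative on the unit sphere and $Y_{AB}$ the trace-free part of $D_AD_BY$, so that $D^BY_{AB}=-qD_AY$. We place the surface at $r=1+\delta r\,Y$ and write the fluid velocity as $u_A=sy\,D_AY/(2\sqrt f)$. The induced metric has $h_{tA}=0$ and

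$$h_{tt}=-f(1+2\Phi Y),\qquad 2\Phi=-H+2C\delta r/f,\qquad h_{AB}=[1+(K+2\delta r)Y]\Omega_{AB}.$$

The mixed and trace-free components entering Eq. (1) are

$$\mathcal K_{tA}=-\frac{2s\,\delta r+fH_1}{2\sqrt f}D_AY,\qquad \mathcal K_{AB}^{\rm TF}=-\frac{\delta r}{\sqrt f}Y_{AB},$$

$$T_{tA}=-\sqrt f(\rho+p)u_A,\qquad \sigma_{AB}=\frac{sy}{2\sqrt f}Y_{AB}.$$

These components of Eq. (1), together with Eq. (5), give

$$\delta r=-\tfrac12\nu sy,\qquad fH_1=s(\nu s-w)y,\qquad K=\lambda Z_0+(\nu s-w)y.\tag{6}$$

The two remaining components are equivalent to $\nabla^aT_{ab}=0$. Indeed, the left side of Eq. (1) is conserved by the Codazzi equation. Once Eq. (6) holds, the two sides differ by a tensor $(d_1u_au_b+d_2\gamma_{ab})Y$. For $s\ne0$, its divergence vanishes only if $d_1=d_2=0$.

Let us define $v=Z_0-y$. The expansion is

$$\sqrt f\,\Theta=s\,[K+2\delta r-(q+1)y]\,Y=s\lambda vY.$$

Energy conservation then gives $\delta\rho=-(\rho+p)\lambda vY$, so $v$ measures the dilatation of the fluid. Momentum conservation reads

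$$(\rho+p)\Big(\frac{s^2y}{2f}+\Phi\Big)D_AY+D_A(c_s^2\delta\rho-\zeta\Theta)-2\eta D^B\sigma_{AB}=0.$$

By Eqs. (3) and (6), this is

$$w(s^2y-fH-C\nu sy)+fq\nu sy=f\lambda(\beta+bs)v.\tag{7}$$

We eliminate $H$ with Eqs. (5) and (6) and use three identities:

$$(q+1)C-c\lambda=g-wc,\qquad fq-wC+wc=g,\qquad f\lambda\beta+wg-w^2c=E.\tag{8}$$

The first two follow from $C-c=fq/\lambda$ and $\lambda=q+1+w$. The third follows from $g=f(\lambda-3C-w)+w\alpha$ and $f\beta+wf=f(3C+w)+w^2=C(2-3C)$. The polar junction conditions become

$$\boxed{\;Z_0'=cZ_0+(\nu s-w)(Z_0-v),\qquad (ws^2+f\lambda b\,s+E)\,v=g(\nu s-w)(Z_0-v).\;}\tag{9}$$

The surface thus carries one oscillator, with inertia $w$ and friction proportional to $\zeta$. Replacing $s$ by $\partial_t$ gives a boundary condition that is local in time, which Ref. [5] obtained only in the axial sector. Eliminating $v$ gives

$$\frac{Z_0'}{Z_0}=B(s)\equiv\alpha+\nu s-\frac{g(\nu s-w)^2}{P(s)},\qquad P(s)=ws^2+(f\lambda b+g\nu)s+P_0,\tag{10}$$

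where $P_0=E-gw$.

Equation (10) reproduces three properties reported in Ref. [5]:

- As $\epsilon\to0$, $B\to-16\pi i\eta\omega$ for any $\zeta$.
- As $\zeta\to\infty$, $G=B-\nu s$ tends to $3M(r_0-2M)/[r_0^2(qr_0+3M)]$.
- For $\zeta=0$ the reflectivity reaches unity at an isolated frequency. This is $\omega^2=E/w$, where $B=c$ is real.

### 3.2 Stability region

> **Theorem 1.** Let $r_0>2M$ and $r_0\ne3M$. There are no unstable modes with $\ell\ge2$, of either parity, if and only if
> $$r_0<3M,\qquad\eta\ge0,\qquad\zeta\ge0.\tag{11}$$
> If Eq. (11) fails, every sufficiently large $\ell$ is unstable. If $r_0>3M$ and $\eta\ge0$, every polar multipole $\ell\ge2$ is unstable, whatever the value of $\zeta$.

**Exterior estimates.** Let $\phi=f(r)/r$, so that $\phi^2-\phi'=f(r)(2-6M/r)/r^2$. This is clearly smaller than $V_{\rm ax}$. It is also smaller than $V_{\rm pol}$, since a termwise comparison gives $V_{\rm pol}\ge2f(r)/r^2$ for $q\ge2$. Expanding $\int|\varphi'+\phi\varphi|^2dx\ge0$ therefore yields, for both parities,

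$$I[\varphi]\equiv\int_{x_0}^\infty\big(|\varphi'|^2+V|\varphi|^2\big)dx\ \ge\ f|\varphi_0|^2.\tag{12}$$

For $\operatorname{Re}s>0$, let $\varphi\sim e^{-sx}$ solve Eq. (2). Integration by parts gives

$$-\bar\varphi_0\varphi_0'=I[\varphi]+s^2\|\varphi\|^2.\tag{13}$$

The right side divided by $s$ has positive real part, so $\varphi_0$ and $\varphi_0'$ are nonzero. Hence $\Lambda(s)=-\varphi_0'/\varphi_0$ is analytic, and Eq. (12) implies

$$\operatorname{Re}\frac{\Lambda(s)-f}{s}>0.\tag{14}$$

This is the positive-real property of network theory, which Ref. [8] uses for the interior of a body.

The function $J=e^{sx}\varphi$ solves

$$J(x)=1+\frac1{2s}\int_x^\infty\big[1-e^{-2s(\tilde x-x)}\big]V(\tilde x)J(\tilde x)\,d\tilde x.$$

Since $V$ is integrable, iteration gives $\Lambda/s\to1$ as $|s|\to\infty$ in the right half-plane. For real $s>0$, $\varphi$ minimises the right side of Eq. (13) at fixed $\varphi_0$. Comparison with constant potentials then gives

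$$s\le\Lambda(s)\le\sqrt{s^2+\max V},\qquad \max V=O(q).\tag{15}$$

We also need one algebraic inequality. From $P_0/g=\beta+3C^2(2-3C)/(fq)$ and $f\beta-w^2=3Cf$, we have at every radius

$$fP_0>gw^2.\tag{16}$$

By Eqs. (4) and (9), the unstable modes are the zeros in $\operatorname{Re}s>0$ of

$$\Delta_{\rm ax}=\Lambda_{\rm ax}+\frac s\nu+\frac{f(q-w)}w,\qquad \Delta_{\rm pol}=(\Lambda_{\rm pol}+\alpha+\nu s)P-g(\nu s-w)^2.$$

**Sufficiency of Eq. (11).** Let us introduce the potential energy

$$U=I[Z]+c|Z_0|^2-w|Z_0-v|^2+\frac Eg|v|^2.$$

By Eq. (12),

$$U\ge(f+\alpha)|Z_0|^2+2w\operatorname{Re}(\bar Z_0v)+\frac{P_0}g|v|^2,$$

and this form is positive definite by Eq. (16). Inserting Eq. (9) into Eq. (13) and dividing by $s$ gives

$$s\Big(\|Z\|^2+\frac wg|v|^2\Big)+\nu|Z_0-v|^2+\frac{f\lambda b}{g}|v|^2+\frac Us=0.\tag{17}$$

Under Eq. (11), the left side has positive real part whenever $\operatorname{Re}s>0$. This excludes polar instabilities. The axial identity is

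$$s\|\psi\|^2+\frac{|\psi_0|^2}{\nu}+\frac1s\Big(I[\psi]+\frac{f(q-w)}w|\psi_0|^2\Big)=0,$$

with no surface terms if $\nu=0$. It excludes axial instabilities in the same way.

**Necessity of $r_0<3M$ and $\eta\ge0$.** By Eqs. (14) and (16), $\Delta_{\rm pol}>0$ for small real $s>0$. At large real $s$, Eq. (15) gives

$$\Delta_{\rm pol}\simeq(1+\nu)ws^3\quad(\nu\ne-1),\qquad \Delta_{\rm pol}\simeq(\alpha w-g)s^2<0\quad(\nu=-1).$$

Every $\ell$ therefore has a positive real zero if $w<0$ and $\nu\ge-1$, or if $w>0$ and $\nu\le-1$.

The other two cases are axial, and they use $\Delta_{\rm ax}\simeq(1+1/\nu)s$ at large $s$.

- If $w>0$ and $-1<\nu<0$, then $\Delta_{\rm ax}$ is positive at small $s$ and negative at large $s$.
- If $w<0$ and $\nu<-1$, then $\Delta_{\rm ax}$ is positive at large $s$, while $\Delta_{\rm ax}(1)=fq/w+O(\sqrt q)$ is negative for large $\ell$.

**Necessity of $\zeta\ge0$.** It remains to treat $w>0$, $\nu\ge0$ and $b<0$. We use two ranges of $b$.

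*(i) $b<-\nu/(1+\nu)$.* Set $s=\kappa q$ with $\kappa>0$ fixed. Equation (15) gives

$$\lim_{q\to\infty}q^{-3}\Delta_{\rm pol}=(1+\nu)\kappa^2\Big[w\kappa+f\Big(b+\frac{\nu}{1+\nu}\Big)\Big].$$

The limit changes sign at a positive $\kappa$. For all large $\ell$ there is thus a mode with $\omega_R=0$ and

$$\omega_I=\frac{fq}{w}\Big|b+\frac\nu{1+\nu}\Big|\,[1+o(1)].\tag{18}$$

*(ii) $-\nu<b<0$.* Here $\chi\equiv-(1/\nu+1/b)$ is positive, and the unstable waves are trapped between the surface and the light ring. We use the classical Airy scaling for whispering-gallery modes [15], with an error estimate.

At large $q$, $V_{\rm pol}=2qf(r)/r^2+O(1)$ uniformly in $x$, and the same holds for two derivatives. Thus $V_0\simeq2qf$, $V_0'\simeq4qfw$ and $\sup|V''|=O(q)$. Define

$$k=(V_0')^{1/3},\qquad \tau=k/\sqrt{V_0}\propto q^{-1/6},\qquad \xi=k(x-x_0),\qquad\omega^2=V_0+k^2z.$$

Equation (2) becomes $\varphi_{\xi\xi}=(\xi-z+\mathcal R)\varphi$. Taylor's theorem gives $|\mathcal R|\le{\rm const}\cdot\tau^2\xi^2$ for all $\xi\ge0$.

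Let $-z_1$ be the first zero of the Airy function. We take $z=z_1+\tau\hat z$ with $\hat z$ in the disc $|\hat z-i\chi|\le\chi/2$, and choose $\omega_R>0$. Then $\omega_I>0$ throughout the disc.

Normalise the decaying solution by $\varphi_\xi(0)=-1$, and put $n=\varphi(0)=k/\Lambda$. The imaginary part of Eq. (13) gives

$$\operatorname{Im}z\int_0^\infty|\varphi|^2d\xi=\operatorname{Im}n.$$

Green's identity with ${\rm Ai}(\xi-z)$, followed by the Cauchy–Schwarz inequality, gives

$$\big|n\,{\rm Ai}'(-z)+{\rm Ai}(-z)\big|=\Big|\int_0^\infty\mathcal R\,\varphi\,{\rm Ai}(\xi-z)\,d\xi\Big|=O\big(\tau^{3/2}|n|^{1/2}\big).$$

Since ${\rm Ai}(-z)/{\rm Ai}'(-z)=-\tau\hat z+O(\tau^3)$, we obtain first $n=O(\tau)$ and then $n=\tau\hat z+O(\tau^2)$.

On the same disc $|s|\propto\sqrt q$, and Eq. (10) gives $B=-s\chi^{-1}[1+o(1)]$. The mode condition $k/\Lambda+k/B=0$ becomes

$$\hat z-i\chi+o(1)=0,$$

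with an analytic and uniformly small remainder. Rouché's theorem gives a zero for every large $\ell$. Its growth rate is

$$\omega_I=\frac{\chi V_0'}{2V_0}[1+o(1)]\longrightarrow w\chi>0.$$

Ranges (i) and (ii) cover all $b<0$, which proves Theorem 1. ∎

The sufficiency argument gives two further results.

First, it uses only $\operatorname{Re}\nu\ge0$ and $\operatorname{Re}b\ge0$ at the frequency considered. A membrane inside the light ring therefore has no unstable modes for any frequency- and $\ell$-dependent viscosities whose real parts are nonnegative in $\omega_I>0$.

Second, for constant viscosities, smooth real solutions of the time-domain problem with compactly supported data obey

$$\frac12\frac d{dt}\Big(\|\dot Z\|^2+\frac wg\dot v^2+U\Big)=-\nu(\dot Z_0-\dot v)^2-\frac{f\lambda b}{g}\dot v^2.$$

In the region (11), a positive energy thus bounds the polar perturbation at all later times.

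### 3.3 Black-hole viscosities

The benchmark of Refs. [1, 5] has $\zeta<0$, so it is unstable at large $\ell$. We now show that the instability is present already in the quadrupole.

> **Theorem 2.** Let $\eta=\eta_{\rm BH}$, $\zeta=\zeta_{\rm BH}$ and $0<\epsilon<1/2$. Every $\ell\ge2$ has exactly two unstable polar modes, counted with multiplicity. Both have $Z\not\equiv0$ and satisfy
> $$\omega_I>\frac{f(r_0)}{r_0}=\frac{\epsilon}{2M(1+\epsilon)^2}.\tag{19}$$
> As $\epsilon\to0$ at fixed $\ell$, their frequencies are $M\omega=\pm\frac14\sqrt{\ell(\ell+1)}+O(\epsilon)$.

Here $\nu=1$, $b=-1$, $0<w<1/2$ and $f=(1-2w)/3$. The polynomial in Eq. (10) is

$$P=ws^2-ds+P_0,\qquad d=f\lambda-g=f\Big[w+\frac{(1+w)(q+1)}\lambda\Big].$$

From this expression and from $g<f(q+1)$,

$$f<d<\frac13,\qquad P_0\ge(q+1)\frac{1-w+w^2}{3}\ge\frac34.\tag{20}$$

The main step is to show that

$$P(s)\ne0\quad\text{and}\quad\operatorname{Re}\frac{B(s)+f}{s}\ge0\qquad\text{for }0<\operatorname{Re}s\le f.\tag{21}$$

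**High frequencies, $|s|^2\ge(q+1)/3$.** Since $1-w+4w^2\le1+w$,

$$fP_0+gw^2=\frac{f(q+1)}{3\lambda}\big[(1+w)(1-w^2)+q(1-w+4w^2)\big]\le(d-fw)\frac{q+1}3.$$

Consequently,

$$\operatorname{Re}\frac Ps\le fw-d+\frac{fP_0}{|s|^2}\le-\frac{gw^2}{|s|^2}.$$

Thus $P\neq0$, and $-gs/P$ lies in the disc whose centre and radius both equal $|s|^2/(2w^2)$. With $a=1-w/s$,

$$\operatorname{Re}\Big(-\frac{gs\,a^2}{P}\Big)\ge\frac{|s|^2}{2w^2}\big(\operatorname{Re}a^2-|a|^2\big)=-\frac{(\operatorname{Im}s)^2}{|s|^2}\ge-1.$$

Equation (21) follows, because $(B+f)/s=(\alpha+f)/s+1-gsa^2/P$.

**Low frequencies, $|s|^2\le(q+1)/3$.** Let $f_*=gw^2/P_0$, which is smaller than $f$ by Eq. (16). Separating the pole at $s=0$ gives

$$\frac{B+f}s=\frac{\alpha+f-f_*}{s}+\frac{P_1}{P},\qquad P_1=ws^2-(f\lambda-f_*w)s+P_0+2gw-f_*d.\tag{22}$$

By Eq. (20), both $P$ and $P_1$ have the form $ws^2-a_1s+a_0$ with $2wf<a_1\le f\lambda$ and $a_0\ge P_0$. The real part of such a polynomial is at least

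$$P_0-w|s|^2-f^2\lambda\ \ge\ \frac{(q+1)(1-w)^2}{3}-\frac{(1-2w)^2\lambda}{9}\ >0.$$

Its imaginary part is $(2w\operatorname{Re}s-a_1)\operatorname{Im}s$, whose sign is opposite to that of $\operatorname{Im}s$. Hence $P$ and $P_1$ lie in the same quadrant, and $\operatorname{Re}(P_1/P)>0$. This completes the proof of Eq. (21).

**Counting the modes.** Let us consider

$$F=\frac{\Delta_{\rm pol}}{sP}=\frac{\Lambda_{\rm pol}-f}{s}+\frac{B+f}{s}.$$

By Eqs. (14) and (21), $\operatorname{Re}F>0$ in the strip $0<\operatorname{Re}s\le f$. The strip therefore contains no modes, which proves Eq. (19).

Since $F\to2$ at infinity, $F$ has zero winding number along the boundary of the half-plane $\operatorname{Re}s>f$. So $\Delta_{\rm pol}$ and $P$ have equally many zeros there. Both roots of $P$ have positive real part, because $w$, $d$ and $P_0$ are positive. Neither lies in the strip, so there are exactly two modes.

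A mode with $Z\equiv0$ would require $s=w$ and $P(w)=0$ in Eq. (9). Equation (20) gives $P(w)>0$, so both modes radiate.

Finally, $F=0$ and Eq. (22) force $\operatorname{Re}(P_1/P)<0$. Hence $|P|<|P_1-P|=O(\epsilon)(1+|s|)$ at a mode. As $\epsilon\to0$, the coefficients of $P$ differ by $O(\epsilon)$ from those of $\frac12[s^2+\ell(\ell+1)/4]$. The modes are therefore within $O(\epsilon)$ of its two simple roots. ∎

Equation (18) also applies to the benchmark. It gives a growth rate $\omega_I\simeq f\ell^2/[4(3M-r_0)]$ at large $\ell$, so the linear initial-value problem is ill posed in Hadamard's sense.

There is no conflict with the stability of BHs. At $\epsilon=0$ the coupling $g$ vanishes and Eq. (10) is the ingoing condition. The negative bulk viscosity of a horizon reflects its definition by a final condition [4]. It becomes a source of growth when assigned to a timelike surface that evolves from initial data.

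### 3.4 Mode doublets

For damped modes we continue the outgoing solution analytically to the $s$-plane cut along the negative real axis [16]. Isospectrality breaking was exhibited numerically in Refs. [5, 6]. For ultracompact objects it was related to the Darboux transformation in Ref. [1]. Equation (10) extends that argument to every radius and every overtone.

> **Theorem 3.** Let $\eta\ne0$ and $r_0\ne3M$, with $\zeta$ arbitrary. For each $\ell\ge2$, the axial and polar spectra have at most three frequencies in common. At most one of them has $\omega_R>0$.

Let $s_*=q(q+1)/(3M)$ and $W=s_*+3Mf(r)/[r(qr+3M)]$. If $Z$ is an outgoing polar solution, then $\psi=WZ-Z'$ is an outgoing axial solution, and $W\psi+\psi'=(s_*^2-s^2)Z$ [14].

At the surface $W=s_*+\alpha$, and $\alpha+f(q-w)/w=g/w$. For a common mode, Eqs. (4) and (9) give

$$(s_*^2-s^2)Z_0=\Big(s_*+\frac gw+\frac s\nu\Big)\psi_0,\qquad P\psi_0=\big[(s_*-\nu s)P+g(\nu s-w)^2\big]Z_0.$$

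Since $(Z_0,\psi_0)\neq(0,0)$, the determinant vanishes:

$$\Big[\frac gw(s_*-\nu s)+s_*s\Big(\frac1\nu-\nu\Big)\Big]P+g\Big(s_*+\frac gw+\frac s\nu\Big)(\nu s-w)^2=0.$$

The left side is a real polynomial of degree at most three. By $g=s_*\alpha$ and Eq. (8), its value at $s=0$ is $gs_*f\lambda\beta/w\ne0$. It therefore has at most three roots, including at most one complex-conjugate pair. ∎

### 3.5 Black-hole limit

For $\eta=\eta_{\rm BH}$ the boundary conditions tend to the ingoing one as $\epsilon\to0$, and the fundamental mode is seen to approach its BH value [1, 5]. QNMs can, however, be very sensitive to small changes in the problem [5, 17]. In this model the threshold is the surface gravity $1/(4M)$.

> **Theorem 4.** Fix $\eta=\eta_{\rm BH}$, $\zeta$, $M$ and $\ell\ge2$. Let $\omega$ be a Schwarzschild QNM with $\omega_R\ne0$. The following holds for each parity as $\epsilon\to0$.
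>
> (a) If $\omega_I>-1/(4M)$ and the mode is simple, exactly one QNM of the object converges to $\omega$. Its shift is $\delta\omega=\mathcal A\,\epsilon^{1-4iM\omega}[1+o(1)]$, where $\mathcal A\ne0$ does not depend on $\zeta$.
>
> (b) If $\omega_I<-1/(4M)$, a fixed neighbourhood of $\omega$ contains no QNM of the object for all sufficiently small $\epsilon$.

Let us now use units $2M=1$, with $x=r+\log(r-1)$. We work in a small disc around the BH value of $s$, on which $\operatorname{Re}s<0$ and $\operatorname{Im}s\ne0$.

The outgoing solution is $C_{\rm in}\varphi_++C_{\rm out}\varphi_-$, where $\varphi_\pm=e^{\pm sx}[1+O(r-1)]$ are the Frobenius solutions at the horizon. The BH mode is a zero of $C_{\rm out}$, and $C_{\rm in}\ne0$ there.

Equation (2) gives $\varphi_+'/\varphi_+=s+V_0/(2s+1)+O(\epsilon^2)$ at the surface. Up to terms of order $\epsilon^2$,

$$V_{{\rm ax},0}=(2q-1)\epsilon,\qquad V_{{\rm pol},0}=2g+\alpha,\qquad \alpha=\frac{3\epsilon}{2q+3},\qquad g=\frac{2q(q+1)\epsilon}{2q+3}.$$

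The logarithmic derivatives prescribed by Eqs. (4) and (10) therefore exceed $\varphi_+'/\varphi_+$ by $\epsilon\mu(s)+O(\epsilon^2)$, where

$$\mu_{\rm ax}=\frac{2(2q-1)s}{2s+1},\qquad \mu_{\rm pol}=-\frac{2\,[\,2(2q-1)s^3+(q+1)(q-s)\,]}{(2s+1)(2s^2+q+1)}.$$

Neither function contains $\zeta$. The cubic in $\mu_{\rm pol}$ has a negative real root, and its roots sum to zero, so any nonreal root has positive real part. Thus neither function vanishes in the disc.

Using $x_0=1+\epsilon+\log\epsilon$, the boundary condition becomes

$$C_{\rm out}(s)+\frac{\mu(s)e^{2s}}{2s}\,C_{\rm in}(s)\,\epsilon^{1+2s}\,[1+O(\epsilon)]=0.\tag{23}$$

If $1+2\operatorname{Re}s<0$, the second term diverges uniformly on a small enough disc. This proves (b).

If $1+2\operatorname{Re}s>0$, it tends to zero uniformly, and Rouché's theorem gives a single zero. Its displacement $\delta s$ is bounded by a positive power of $\epsilon$, so $\delta s\log\epsilon\to0$. Equation (23) then gives

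$$\delta s=-\frac{\mu\,e^{2s}\,C_{\rm in}}{2s\,\partial_sC_{\rm out}}\,\epsilon^{1+2s}\,[1+o(1)],$$

evaluated at the BH mode. This proves (a). ∎

The Darboux transformation multiplies $C_{\rm out}$ by $s_*+s$ and $C_{\rm in}$ by $s_*-s$. The unknown amplitudes therefore cancel in the ratio of the two shifts:

$$\frac{\delta\omega_{\rm pol}}{\delta\omega_{\rm ax}}\longrightarrow\frac{\mu_{\rm pol}}{\mu_{\rm ax}}\,\frac{s_*+s}{s_*-s}\ \overset{\ell=2}{=}\ -\frac{(2s^3-s+2)(4+s)}{s(2s^2+3)(4-s)},\qquad s=-2iM\omega.\tag{24}$$

## 4 Detectability

The comparison with GW150914 in Ref. [1] adopts $(\eta_{\rm BH},\zeta_{\rm BH})$ and allows $\epsilon\lesssim0.1$. By Theorems 1 and 2, that model is unstable throughout this range. At $\epsilon=0.1$, Eq. (19) bounds the $e$-folding time of the growing quadrupolar modes by $24.2M$. This is about twice the damping time of the BH fundamental mode. For Planckian $\epsilon$, the growth at fixed $\ell$ is instead negligible.

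A stable benchmark is obtained by keeping $\eta=\eta_{\rm BH}$ and taking any $\zeta\ge0$, with $\epsilon<1/2$. The axial spectrum, and every constraint derived from it, is unchanged. By Theorem 4, the polar fundamental mode also keeps its leading-order shift. The range $\epsilon>1/2$ is unstable for all constant viscosities, independently of any measurement.

For the fundamental quadrupolar mode, $M\omega=0.3737-0.0890\,i$, the shifts scale as $|\delta\omega|\propto\epsilon^{0.644}$. Equation (24) gives

$$\delta\omega_{\rm pol}/\delta\omega_{\rm ax}\to0.14-1.84\,i.$$

This ratio has no free parameters, so a resolved doublet would test the absorbing membrane at small $\epsilon$ without knowledge of its radius. The first overtone, $M\omega=0.3467-0.2739\,i$ [16], already falls under Theorem 4(b). It is not a limit of modes of the object, although it can still describe the signal before a reflection from the surface arrives.

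These results concern linear perturbations of nonrotating objects. The instability statements assume constant viscosities and the equation of state of Ref. [5]. They do not exclude interiors with frequency-dependent viscosities, such as neutron stars [7]. For such models, Eq. (17) supplies a sufficient stability criterion when the surface is inside the light ring. The stability region at nonzero spin is not determined here.
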